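# Ultrarelativistic quantum friction of finite-size atoms near dispersive plates at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the limit $v\to c$ of the quantum friction on a finite-size two-level atom moving parallel to a finite stack of causal, lossy layers, without expanding in the coupling. The time-averaged laboratory force tends to a plateau, which we give in closed form. The plateau depends on the plate only through its electron density profile, and it is independent of the gap, size and initial state of the atom. For a scalar Unruh-DeWitt detector near a dispersive half-space, the friction instead tends to zero, while the Casimir force tends to that on a detector at rest in front of a plasma.

## I. Introduction

A neutral atom dragged past a surface at zero temperature loses momentum to the fluctuating field, an effect known as quantum friction. The same fluctuations pull the atom towards the surface with the Casimir force.

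At low speeds these forces have been computed for absorbing surfaces [1,2], for two-level atoms through rate equations [3], and beyond perturbation theory for atoms modelled as harmonic oscillators [4,5]. Relativistic expressions of lowest order in the polarizability were derived in [6,7].

Rodriguez-Lopez and Martín-Martínez [8] treated a smeared two-level Unruh-DeWitt detector at second order in the coupling. For a frequency-independent reflection coefficient they found a friction four-force proportional to $\gamma v$, where $\gamma$ is the Lorentz factor, and a Casimir force nearly independent of $v$. The closest result to ours is due to Volokitin and Persson [9]. Working at lowest order, with a transparent dielectric of constant index, they showed that the laboratory force stays finite as $v\to c$ while the rest-frame heating of the particle diverges.

These calculations leave the high-speed limit open in two respects. An atom at distance $d$ probes laboratory frequencies up to about $\gamma c/d$, where no material has a constant index. Moreover, its excitation rate grows like $\gamma$, so perturbation theory eventually fails at any fixed coupling.

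Classical electrodynamics suggests what to expect. The energy loss of a fast charge in matter saturates at a value set by the electron density [10]. Saturation also occurs for charges passing near walls [11,12], and the drag on classical charges and dipoles near a Drude surface was studied in [13,14].

In this paper we remove both restrictions. We first express the friction, at any speed and coupling, as an average of the golden-rule force over a distribution of energy gaps. A sum rule for the reflection coefficients then fixes the golden-rule force as $\gamma\to\infty$. Finally, we prove that the motion-induced noise freezes the atomic dipole, uniformly in time. Together these steps give our main result, Eq. (16). We then apply the same method to the scalar model of [8].

## II. Setup

We use Heaviside-Lorentz units with $\hbar=c=1$. The plate lies in $z<0$, and the centre of the atom follows $x=vt$, $y=0$, $z=d$, with $v>0$. In the interaction picture of the field, evolution in the proper time $\tau$ is generated by

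$$
H(\tau)=\frac{\Omega}{2}\sigma_z+\chi(\tau)\,\sigma_x\Phi(\tau). \tag{1}
$$

We consider the dipole coupling and the scalar coupling of [8],

$$
\Phi=-\int d^3\xi\, f(\boldsymbol\xi)\,\boldsymbol\mu\cdot\mathbf E'(\tau,\boldsymbol\xi),
\qquad
\Phi=\lambda\int d^3\xi\, f(\boldsymbol\xi)\,\phi(\tau,\boldsymbol\xi). \tag{2}
$$

The ingredients are as follows.

1. $\mathbf E'$ is the electric field in the rest frame of the atom, and $\boldsymbol\mu$ is a real transition dipole with $\mu_\perp^2:=\mu_y^2+\mu_z^2>0$.
2. The smearing $f\ge0$ is smooth, spherically symmetric, normalized, and supported in a ball of radius less than $d$. Its Fourier transform at wave number $|\nu|$ is $\bar f(\nu)$. It decays faster than any power, and $\bar f(0)=1$.
3. The switching $0\le\chi\le1$ equals one on $[0,T]$ and has smooth ramps of fixed shape and finite duration. Thus $N:=\int\chi^2d\tau=T+O(1)$.
4. The initial state $\Psi$ is the product of any atomic state and the ground state of field and plate. Mixed states follow by linearity.

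As in [8], the spatial components of the four-force are $\hat F_j=-\chi\,\sigma_x\partial_j\Phi$. We study the momentum lost per unit laboratory time,

$$
F=-\frac{1}{\gamma N}\int d\tau\,\langle\hat F_x(\tau)\rangle. \tag{3}
$$

A positive $F$ opposes the motion, and the mean four-force has magnitude $\gamma |F|$.

The plate consists of finitely many homogeneous, isotropic, non-magnetic layers, the last of them semi-infinite. Some layers, but not all, may be vacuum. Each of the others satisfies three conditions.

(i) For $\operatorname{Im}\omega>0$,

$$
\varepsilon(\omega)=1+\frac2\pi\int_0^\infty\frac{s\operatorname{Im}\varepsilon(s)}{s^2-\omega^2}\,ds, \tag{4}
$$

and $\varepsilon$ extends continuously to $\omega>0$, where $\operatorname{Im}\varepsilon>0$.

(ii) $\omega^2[1-\varepsilon(\omega)]\to\omega_p^2>0$ as $|\omega|\to\infty$ in the closed upper half-plane.

(iii) As $\omega\to0^+$, either $\varepsilon$ is bounded and $\operatorname{Im}\varepsilon\ge\text{const}\cdot\omega$, or $\omega\varepsilon\to i\sigma_0$. Both constants are positive.

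Every finite sum of damped Drude and Lorentz terms qualifies. The profile $\omega_p^2(z)$, taken to be zero in vacuum, is proportional to the electron density. Below, $C$ denotes positive constants independent of $\gamma\ge2$, of $T$, of the atomic state and of the spectral variables.

## III. Quantum friction for a relativistic inertial detector

### A. Golden-rule rate and force

In macroscopic quantum electrodynamics [15], field and plate are described by bosonic modes $\alpha$ with laboratory frequency $\omega_\alpha>0$ and wave number $k_\alpha$ along $x$. On the trajectory,

$$
\Phi(\tau)=\int d\alpha\,\big[g_\alpha e^{i\nu_\alpha\tau}a_\alpha+\text{H.c.}\big],
\qquad \nu_\alpha=\gamma(vk_\alpha-\omega_\alpha). \tag{5}
$$

Creating a quantum in mode $\alpha$ is resonant with raising the atomic energy by $\nu_\alpha$.

Outside the plate, each mode solves the Helmholtz equation with wave number $|\nu_\alpha|$ in the rest frame. By the mean value property, spherical smearing multiplies it by $\bar f(\nu_\alpha)$. The fluctuation-dissipation theorem then gives

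$$
\int d\alpha\,|g_\alpha|^2\delta(\omega-\omega_\alpha)\delta(k_x-k_\alpha)=\frac{\bar f(\nu)^2}{2\pi^2}A(\omega,k_x), \tag{6}
$$

$$
A=A_0+\operatorname{Im}\int\frac{dq}{2\pi}\frac{e^{-2\kappa d}}{2\kappa}M. \tag{7}
$$

Here $A_0$ is the free-space term, $q=k_y$, $k^2=k_x^2+q^2$ and $\kappa^2=k^2-\omega^2$. Evanescent waves have $\kappa>0$, and propagating waves have $\kappa=-i|\kappa|$. In terms of the TE and TM reflection coefficients $r_s,r_p$, Appendix A gives for the dipole coupling

$$
\begin{aligned}
M={}&\mu_x^2(q^2r_s+\kappa^2r_p)+\mu_y^2(\nu^2-q^2)r_s+\mu_z^2(\kappa^2+\nu^2)r_p\\
&+(\gamma^2\mu_\perp^2-\mu_x^2-\mu_z^2)\frac{\kappa^2q^2}{k^2}(r_s+r_p).
\end{aligned} \tag{8}
$$

For a pointlike atom whose energy increases by $\nu$, the golden-rule rate per unit proper time and the laboratory friction are

$$
\Gamma(\nu)=\frac{1}{\pi\gamma v}\int_0^\infty\! d\omega\,A,\qquad
D(\nu)=\frac{1}{\pi\gamma^2v}\int_0^\infty\! d\omega\,k_xA, \tag{9}
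$$

both evaluated at $k_x=(\omega+\nu/\gamma)/v$. The term $A_0$ contributes only for $\nu<0$, where it gives $\Gamma_0=\mu^2|\nu|^3/3\pi$ and $D_0=v|\nu|\Gamma_0$.

### B. General expression for arbitrary coupling

The function $g_\alpha$ is square integrable, also after multiplication by powers of $\omega_\alpha$ and $k_\alpha$ (Appendix C). For $\Omega=0$ the propagator of (1) is a spin-dependent displacement operator times a phase. The gap term is bounded, so the series in $\Omega$ converges and defines the dynamics at every coupling.

From now on, Pauli operators with a time argument are Heisenberg operators. Integrating the equation of motion of $a_\alpha$ and using $a_\alpha\Psi=0$, we find exactly

$$
a_\alpha^{\rm out}\Psi=-ig_\alpha^*\,\tilde\psi(\nu_\alpha),\qquad
\tilde\psi(\nu)=\int d\tau\,e^{-i\nu\tau}\chi(\tau)\sigma_x(\tau)\Psi. \tag{10}
$$

The momentum $P=\int d\alpha\,k_\alpha a_\alpha^\dagger a_\alpha$ obeys $\dot P=-\hat F_x$. Its final expectation value is $\int d\alpha\,k_\alpha|g_\alpha|^2\|\tilde\psi(\nu_\alpha)\|^2$. With (6) and (9), this gives

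$$
F=\int d\nu\,\rho(\nu)\,\bar f(\nu)^2D(\nu),\qquad
\rho(\nu)=\frac{\|\tilde\psi(\nu)\|^2}{2\pi N}. \tag{11}
$$

Since $\sigma_x^2=1$, Plancherel's theorem shows that $\rho$ is a probability density. The exact friction is therefore an average of golden-rule forces over effective gaps $\nu$. At lowest order and for large $T$, $\rho$ is concentrated at $\Omega$ for the ground state and at $-\Omega$ for the excited state.

Equation (11) is of the Meir-Wingreen type, familiar from heat transport through a two-level system [16]. The exact dipole spectrum was also used in the nonrelativistic friction theory of [2].

### C. Energy balance

Let $W(s)=\int\frac{d\nu}{2\pi}\bar f^2\Gamma\, e^{i\nu s}$ be the vacuum correlator of $\Phi$. The finite-time version of (10) gives

$$
\langle\sigma_x\Phi\rangle(\tau)=2\operatorname{Im}\int_{-\infty}^\tau d\tau'\chi(\tau')W(\tau-\tau')\langle\sigma_x(\tau)\sigma_x(\tau')\rangle. \tag{12}
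$$

The mean of $\int d\alpha\,\nu_\alpha a_\alpha^\dagger a_\alpha$ changes at the rate $\chi\langle\sigma_x\partial_\tau\Phi\rangle$, which equals $\frac{d}{d\tau}\langle H\rangle-\dot\chi\langle\sigma_x\Phi\rangle$. We integrate over $\tau$ and use (10) and (12) to obtain

$$
\Big|\int d\nu\,\rho\,\bar f^2\,\nu\Gamma\Big|\le\frac{1}{N}\Big(\Omega+C\int_0^{T_1}|W(s)|\,ds\Big), \tag{13}
$$

where $T_1=T+O(1)$ is the total duration of the interaction. The right side vanishes as $T\to\infty$, because $W(s)\to0$.

## IV. Force on an atom in the presence of a plate

### A. General result

Define

$$
Y_\infty(\kappa)=\min_{u(0)=1}\int_{-\infty}^0dz\,\big\{u'^2+[\kappa^2+\omega_p^2(z)]u^2\big\}, \tag{14}
$$

$$
R(\kappa)=\frac{Y_\infty-\kappa}{Y_\infty+\kappa}. \tag{15}
$$

Then $0<R<1$, and $-R$ is the high-frequency limit of both reflection coefficients at fixed $\kappa>0$. For every plate satisfying (i)-(iii), and every fixed $\boldsymbol\mu$, $\Omega$ and $f$ as in Sec. II, we will show that

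$$
\boxed{\;\lim_{\gamma,\,T\to\infty}F=F_\infty:=\frac{\mu_\perp^2}{2\pi}\int_0^\infty d\kappa\,\kappa^3e^{-2\kappa d}R(\kappa).\;} \tag{16}
$$

The limit is joint in $\gamma$ and $T$, and uniform in the initial atomic state. In particular, $T\to\infty$ may be taken first, so (16) applies to the steady-state force whenever a steady state is reached.

### B. Lowest order in the coupling

Let $S(\omega,\kappa)=\operatorname{Im}(r_s+r_p)$, which is positive for evanescent waves. Appendix B establishes, for each $\kappa>0$,

$$
\int_0^\infty\frac{S}{\omega}\,d\omega\le2\pi,\qquad
\int_0^\infty\frac{\omega S}{\omega^2+\kappa^2}\,d\omega=\pi R(\kappa). \tag{17}
$$

The second relation is a dispersion relation evaluated at $\omega=i\kappa$. This point corresponds to normal incidence, where $r_s+r_p=0$ for every plate.

The $\gamma^2$ term of (8) produces exactly this integral in $D$ as $\gamma\to\infty$. Appendix C controls all the remaining terms and gives, for every fixed $\Lambda>0$,

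$$
|D(\nu)|\le C(1+\nu^4),\qquad
\limsup_{\gamma\to\infty}\sup_{|\nu|\le\Lambda}|D(\nu)-F_\infty|\le C\Lambda^4, \tag{18}
$$

$$
\sup_{0\le\nu\le\Lambda}|D(\nu)-F_\infty|\to0,\qquad
\liminf_{\gamma\to\infty}\inf_{0\le\nu\le\Lambda}\frac{\Gamma(\nu)}{\gamma}>0. \tag{19}
$$

The constant in (18) does not depend on $\Lambda$.

At lowest order, the friction on a ground-state atom thus tends to $\bar f(\Omega)^2F_\infty$. Golden-rule forces add over transitions. For a pointlike ground-state atom with finitely many real transition dipoles, the limit is therefore $F_\infty$ with $\mu_\perp^2$ replaced by $\langle\hat\mu_y^2+\hat\mu_z^2\rangle$.

### C. Arbitrary coupling

By (19), the noise seen by the atom diverges with $\gamma$. This noise couples to $\sigma_x$ and suppresses transitions between its eigenstates. In Appendix D we prove that, for each fixed $s>0$,

$$
\lim_{\gamma\to\infty}\ \sup\big\|[\sigma_x(\tau+s)-\sigma_x(\tau)]\Psi\big\|=0. \tag{20}
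$$

The supremum is over initial atomic states, all $T$, and $0\le\tau\le T-s$.

The characteristic function of $\rho$ is

$$
\int d\nu\,\rho\,e^{i\nu s}=\frac1N\int d\tau\,\chi(\tau)\chi(\tau+s)\langle\sigma_x(\tau)\sigma_x(\tau+s)\rangle. \tag{21}
$$

The ramps contribute $O(1/T)$, so (20) makes this expression tend to one along any sequence with $\gamma,T\to\infty$, for any choice of initial states. By Lévy's continuity theorem, the weight of $\rho$ outside any interval $[-\Lambda,\Lambda]$ tends to zero.

By (18), $\bar f^2D$ is bounded uniformly in $\nu$ and $\gamma$. Only $|\nu|\le\Lambda$ therefore survives in (11), and

$$
\limsup_{\gamma,T\to\infty}|F-F_\infty|\le C\Lambda^4+F_\infty\sup_{|\nu|\le\Lambda}|\bar f(\nu)^2-1|. \tag{22}
$$

Letting $\Lambda\to0$ proves (16).

### D. Small and large distances

The plateau contains no damping rate, resonance frequency or static permittivity. A metal and an insulator with the same electron density exert the same limiting friction.

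By (14), $F_\infty$ increases with $\omega_p^2(z)$. Since $R<1$,

$$
0<F_\infty<\frac{3\mu_\perp^2}{16\pi d^4}. \tag{23}
$$

For a half-space, $R=\omega_p^2/(\kappa+\sqrt{\kappa^2+\omega_p^2})^2$. The same function appears in the drag on a classical charge near a Drude metal with vanishing damping [13]. Its limits give

$$
F_\infty\simeq\frac{\mu_\perp^2\omega_p^2}{32\pi d^2}\quad(\omega_pd\ll1),\qquad
F_\infty\simeq\frac{3\mu_\perp^2}{16\pi d^4}\Big(1-\frac{4}{\omega_pd}\Big)\quad(\omega_pd\gg1). \tag{24}
$$

The upper bound in (23) is therefore sharp.

Both limits can be checked independently. A fast dipole passing a free electron at distance $b$ gives it a momentum $e\mu_\perp/2\pi b^2$. Summing the resulting kinetic energies over the half-space reproduces the first expression in (24).

A constant refractive index $n$ corresponds to $\omega_p\to\infty$. Indeed, the integrals in Eqs. (A12) and (A14) of [9] add up to the upper bound in (23). The closed forms printed in that preprint are twice as large, because $\int_0^1dy\,\sqrt{1-y^2}/[1+(n^2-1)y^2]=\pi/[2(n+1)]$ and a related integral are quoted there without the factor $1/2$.

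## V. Force on a scalar detector

We now take the scalar coupling in (2), with $(\nabla^2+\omega^2\varepsilon)\phi=0$. Section III applies with $M=\lambda^2r_s$ and with $\Gamma_0=\lambda^2|\nu|/2\pi$ for $\nu<0$.

It is convenient to use the rest-frame wave number $w=\gamma(k_x-v\omega)$. At fixed $\nu$,

$$
\omega=\gamma(vw-\nu),\qquad k_x=\gamma(w-v\nu),\qquad \kappa^2=q^2+w^2-\nu^2. \tag{25}
$$

Then

$$
\Gamma=\Gamma_0+\frac{\lambda^2}{\pi}\int_{vw>\nu}dw\,\operatorname{Im}\int\frac{dq}{2\pi}\frac{e^{-2\kappa d}}{2\kappa}\,r_s(\omega,\kappa). \tag{26}
$$

The force $D$ follows by inserting the factor $w-v\nu$. In polar coordinates on the $(w,q)$ plane, $dw\,dq/|\kappa|=d|\kappa|\,d\theta$.

### A. Quantum friction

Suppose first that $r_s$ depends only on $\kappa$ and is real for $\kappa>0$, as for a Dirichlet plate. Only the disc $w^2+q^2<\nu^2$ with $\nu<0$ contributes to (26). Hence $\Gamma$ is independent of $v$, and $D=-v\nu\Gamma$ by symmetry in $w$.

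Equations (11) and (13) then give $F\to0$ as $T\to\infty$, at every speed and coupling. For these plates the force proportional to $\gamma v$ in [8] is the momentum carried off when the rest mass changes [17]. The ground-state friction that persists at long times in [8] requires a constant $\operatorname{Im}r_s\neq0$, which (17) excludes.

Now take a half-space satisfying (i)-(iii). Its reflection coefficient obeys $|r_s|\le1$, so (26) bounds $\Gamma$, $|D|$ and $|\partial_d\Gamma|$ by $C(1+\nu^2)$.

For evanescent waves, $\operatorname{Im}r_s\to0$ as $\omega\to\infty$. Dominated convergence in $(\kappa,\theta)$ shows that their contributions to $\Gamma$ and $D$ vanish as $\gamma\to\infty$, uniformly for bounded $\nu$. Propagating waves occur only for $\nu<0$. They have non-negative weight, including the free-space part, and satisfy $|w-v\nu|\le2|\nu|$. Consequently

$$
\bar f^2|D|\le-2\bar f^2\nu\Gamma+o(1) \tag{27}
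$$

uniformly in $\nu$.

The $L^2$ norm of $W$ is bounded uniformly in $\gamma$. By the Cauchy-Schwarz inequality, the right side of (13) is then at most $CT^{-1/2}$. Averaging (27) over $\rho$ gives, at every coupling,

$$
\lim_{\gamma,\,T\to\infty}F=0. \tag{28}
$$

### B. Casimir force

The Green function is symmetric in its two heights, so differentiating one of them amounts to $\frac12\partial_d$. The derivation of (12) then gives

$$
\langle\hat F_z(\tau)\rangle=-\chi(\tau)\operatorname{Im}\int_{-\infty}^\tau d\tau'\chi(\tau')\,\partial_dW(\tau-\tau')\,\langle\sigma_x(\tau)\sigma_x(\tau')\rangle. \tag{29}
$$

Expand the spin correlator in $\Omega$. Each term is a time integral of vacuum expectation values of products of displacement operators. These values are exponentials of double integrals of $W$ and have modulus at most one. At fixed $T$, the series is dominated by an exponential series independent of $\gamma$. The force (29) thus depends only on $W$ and $\partial_dW$, and it is continuous under their uniform convergence.

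For the plates with $r_s=r_s(\kappa)$ considered above, it follows that the Casimir force is exactly independent of $v$. This removes the factor of two between the slow and fast large-distance limits of [8]. In fact, the substitution $\sin\theta'=\sin\theta/[\gamma(1-v\cos\theta)]$ turns the angular integral $I_1$ of that paper into $\gamma^3$ times its value at rest.

For a dispersive half-space, $r_s\to-R(\kappa)$ in (26), with $R$ continued to imaginary $\kappa$ for propagating waves. This is the reflection coefficient of the plasma $\varepsilon=1-\omega_p^2/\omega^2$. By dominated convergence, $W$ and $\partial_dW$ converge uniformly to their plasma values. Hence, for fixed $T$ and $\tau$, and for every coupling and initial state,

$$
\lim_{\gamma\to\infty}\langle\hat F_z(\tau)\rangle=\langle\hat F_z(\tau)\rangle_{\text{plasma},\,v=0}. \tag{30}
$$

## VI. Conclusions

We have determined the ultrarelativistic friction on a two-level atom near a dispersive layered plate, to all orders in the coupling. The laboratory force saturates at the value (16), which is fixed by the transverse dipole moment, the distance and the electron density.

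The scalar model behaves differently. Near a dispersive half-space its friction vanishes, and its Casimir force retains only the plasma frequency. The plateau comes from the $\gamma^2$ term in (8), which has no scalar counterpart.

These statements concern a prescribed trajectory, zero temperature and a local permittivity. The convergence in (16) is not uniform as the coupling goes to zero, and we have not estimated its rate. A real atom would eventually ionize, and for it the relevant statement is the multilevel lowest-order result of Sec. IV B. The limit of the normal force for the electromagnetic coupling remains open.

## Appendix A: Polarization weights

Consider a unit-amplitude TE or TM wave with wave vector $(k_x,q,K)$. We use $\mathbf E'=(E_x,\gamma(E_y-vB_z),\gamma(E_z+vB_y))$. The vectors $\omega\mathbf E'$ are

$$
\mathbf e_s(K)=\tfrac1k\big(-\omega q,\ \gamma(\omega k_x-vk^2),\ -\gamma vKq\big),
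$$

$$
\mathbf e_p(K)=\tfrac1k\big(Kk_x,\ \gamma Kq,\ -\gamma(k^2-v\omega k_x)\big).
$$

The reflected part of the planar Green tensor [15] gives

$$
M=\sum_{j=s,p}r_j\,[\boldsymbol\mu\cdot\mathbf e_j(i\kappa)]\,[\boldsymbol\mu\cdot\mathbf e_j(-i\kappa)]. \tag{A1}
$$

The $xz$ and $yz$ terms cancel, and the $xy$ term is odd in $q$. With $Q=\kappa^2q^2/k^2$, the coefficients of $(\mu_x^2,\mu_y^2,\mu_z^2)$ are

$$
\text{TE: }\big(q^2-Q,\ \nu^2-q^2+\gamma^2Q,\ \gamma^2v^2Q\big),\qquad
\text{TM: }\big(\kappa^2-Q,\ \gamma^2Q,\ \kappa^2+\nu^2+\gamma^2v^2Q\big).
$$

This is (8). The sums over the three directions agree with the isotropic weights of [7]. For $\kappa>0$, the weights in (A1) are squared moduli and hence non-negative.

## Appendix B: Properties of the reflection coefficients

Fix $\kappa>0$, and set $m=1$ for TE waves and $m=1/\varepsilon$ for TM waves. Let $u$ be the solution of

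$$
-(mu')'+m[\kappa^2-\omega^2(\varepsilon-1)]u=0
$$

that decays as $z\to-\infty$. Then $r=(\kappa-Y)/(\kappa+Y)$, with $Y=mu'/u$ at $z=0^-$. Integration by parts gives

$$
Y|u(0)|^2=\int_{-\infty}^0dz\;m\big\{|u'|^2+[\kappa^2-\omega^2(\varepsilon-1)]|u|^2\big\}. \tag{B1}
$$

### 1. Sum rules

For $\omega$ in the open first quadrant, (4) shows that $\varepsilon$ and $\omega^2(\varepsilon-1)$ have positive imaginary parts in lossy layers. So does

$$
\frac{\omega^2(\varepsilon-1)}{\varepsilon}=\Big[\frac1{\omega^2(\varepsilon-1)}+\frac1{\omega^2}\Big]^{-1}.
$$

All coefficients in (B1) thus have non-positive imaginary part, and that of $|u|^2$ has negative imaginary part in lossy layers. The same is true for real $\omega>0$. It follows that $u(0)\ne0$, $\operatorname{Im}Y<0$ and $\operatorname{Im}r>0$.

For imaginary $\omega$ all coefficients are positive, so $-1<r<1$. By (ii) and continuity of the layer transfer matrices, $r\to-R(\kappa)$ as $\omega\to i\infty$.

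We now use the Stieltjes representation [18]. Suppose a function of $s$ is analytic off $[0,\infty)$, real on the negative axis, and has positive imaginary part for $\operatorname{Im}s>0$. If it has a finite limit at $-\infty$, then it equals that limit plus $\int_{[0,\infty)}d\mathfrak m(t)/(t-s)$ for a positive measure $\mathfrak m$.

We apply this with $s=\omega^2$. Boundedness of $r$ as $s\to0^-$ excludes an atom at zero, and continuity up to the positive axis identifies the density. Therefore

$$
r(i\xi,\kappa)=-R(\kappa)+\frac2\pi\int_0^\infty\frac{\omega\operatorname{Im}r(\omega,\kappa)}{\omega^2+\xi^2}\,d\omega. \tag{B2}
$$

Letting $\xi\to0$ and using $r+R<2$ gives the first relation in (17).

At $\xi=\kappa$, the TE equation is $u''=\kappa^2\varepsilon u$, and $u'$ solves the TM equation. Hence $Y_sY_p=\kappa^2$, which implies $r_s+r_p=0$. Adding (B2) for the two polarizations gives the second relation in (17).

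### 2. Pointwise bounds

Let $b(\omega)=\sup_{\kappa>0}S(\omega,\kappa)$. We show that

$$
b(\omega)\le C(1+1/\omega),\qquad \lim_{\omega\to\infty}b(\omega)=0. \tag{B3}
$$

By (ii), for large real $\omega$ all coefficients in (B1) have arguments at most $\vartheta(\omega)$ in modulus, uniformly in $\kappa$, with $\vartheta\to0$. The same then holds for $Y$, and so $\operatorname{Im}r\le\tan(\vartheta/2)$.

For $\omega$ in a bounded interval, normalize $u(0)=1$ and write

$$
\kappa+Y=\kappa+\int(|u'|^2+\kappa^2|u|^2)\,dz-Z,
$$

$$
Z_s=\omega^2\!\int(\varepsilon-1)|u|^2dz,\qquad
Z_p=\int\Big(1-\frac1\varepsilon\Big)(|u'|^2+k^2|u|^2)\,dz.
$$

The terms preceding $Z$ are real and add up to at least $2\kappa$. By (i) and (iii), the arguments of $\varepsilon-1$ and $1-1/\varepsilon$ lie in $[\omega/C,\pi]$ in every lossy layer. Hence so does the argument of $Z$.

The distance from a real number at least $2\kappa$ to this sector is at least $2\kappa\sin(\omega/C)$, where $C$ is chosen so that $\omega/C\le\pi/2$. Thus $|1+r|=2\kappa/|\kappa+Y|\le C/\omega$, which completes (B3).

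For propagating waves, passivity gives $|r|\le1$.

## Appendix C: Derivation of Eqs. (18) and (19)

We use the variables (25) and write $M=M_1+M_2$, with

$$
M_2=\gamma^2\mu_\perp^2\frac{\kappa^2q^2}{k^2}(r_s+r_p).
$$

We always have $q^2\le k^2$ and $q^2\le\kappa^2+\nu^2$. Hence $|M_1|\le C\nu^2$ for propagating waves, and $|\operatorname{Im}M_1|\le C(\kappa^2+\nu^2)S$ for evanescent waves. Uniformity for bounded $\nu$ is obtained by arguing along arbitrary sequences with $\gamma\to\infty$ and $\nu$ convergent.

### 1. Propagating waves

These require $\nu<0$ and $w^2+q^2<\nu^2$. The free term is at most $C\nu^4$. So is the contribution of $M_1$, because $|k_x|/\gamma\le2|\nu|$ and $\int dw\,dq/|\kappa|=2\pi|\nu|$.

For $M_2$, put $q_0^2=\omega^2-k_x^2$. By (25),

$$
q_0^2=\nu^2-w^2\le2|\nu|\omega/\gamma-\omega^2/\gamma^2,
$$

so $\omega<2\gamma|\nu|$. We also have $|q|,|\kappa|\le q_0$, $|k_x|\le\omega$ and $q^2/k^2\le q_0^2/\omega^2$. The contribution to $|D|$ is therefore at most

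$$
C\int_0^{2\gamma|\nu|}\frac{d\omega}{\omega}\Big(\frac{2|\nu|\omega}{\gamma}\Big)^2\le C\nu^4.
$$

### 2. Evanescent waves: the term $M_2$

Changing variable from $q$ to $\kappa$, this contribution is

$$
\frac{\mu_\perp^2}{2\pi^2v}\int_0^\infty d\kappa\,\kappa^2e^{-2\kappa d}\int d\omega\,\frac{k_x\,q\,S}{\omega^2+\kappa^2}. \tag{C1}
$$

Here $q=(\kappa^2+\omega^2-k_x^2)^{1/2}$, and $\omega>0$ is restricted to where $q$ is real.

The inner integrand is bounded in modulus by $(\kappa+|\nu|)S/\omega$. By the first relation in (17), (C1) is at most $C(1+|\nu|)$, and dominated convergence applies. At fixed $(\omega,\kappa)$ we have $k_x\to\omega$ and $q\to\kappa$. The second relation in (17) then shows that (C1) tends to $F_\infty$.

### 3. Evanescent waves: the term $M_1$

This contribution is bounded by

$$
\frac{C}{\gamma^2}\int d\omega\,|k_x|\int\frac{dq}{\kappa}\,(\kappa^2+\nu^2)e^{-2\kappa d}S. \tag{C2}
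$$

We split the domain into three regions.

*Region $\omega>1$.* In polar coordinates on the $(w,q)$ plane, the bound becomes

$$
C\int_{\omega>1} d\kappa\,d\theta\,(\kappa+|\nu|)(\kappa^2+\nu^2)e^{-2\kappa d}\,b(\omega)\le C(1+|\nu|^3).
$$

For almost every $(\kappa,\theta)$, the frequency $\omega=\gamma(vw-\nu)$ either tends to $+\infty$ or leaves the region. By (B3), the integral tends to zero.

*Region $\omega\le1$, $|k_x|\le2\omega$.* Here $|k_x|S\le C$ by (B3). The same coordinates give the bound $C(1+\nu^2)/\gamma$.

*Region $\omega\le1$, $|k_x|>2\omega$.* Here $|k_x|/\kappa\le2$. For $|q|<\omega$, (B3) gives $\int S\,dq\le C$. For $|q|>\omega$, we use $|dq|\le\kappa\,d\kappa/\omega$ and the first relation in (17). Both parts are at most $C(1+\nu^2)/\gamma^2$.

The estimates of subsections 1-3 prove (18). Since there are no propagating waves for $\nu\ge0$, they also prove the first part of (19).

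### 4. Growth of the noise

For $\nu\ge0$,

$$
\frac{\Gamma(\nu)}{\gamma}=\frac{1}{2\pi^2v}\int d\kappa\,d\omega\;e^{-2\kappa d}\,\frac{\operatorname{Im}M}{\gamma^2q}.
$$

The integrand is non-negative by Appendix A. It converges pointwise to $\mu_\perp^2\kappa^3e^{-2\kappa d}S/(\omega^2+\kappa^2)>0$. Fatou's lemma gives the second part of (19).

### 5. Square integrability of the coupling

Fix $\gamma$ and use polar coordinates in $(k_x,q)$, which absorb the factor $1/\kappa$. For evanescent waves $|\nu|\ge\gamma[(1-v)\omega-\kappa]$, and for propagating waves $|\nu|\ge\gamma(1-v)\omega$. Thus $\bar f^2|e^{-2\kappa d}|$ decays faster than any power of $\omega+|\kappa|$.

The weights in (A1) grow polynomially. Together with (17) and $|r|\le1$ for propagating waves, this shows that $|g_\alpha|^2$ has finite moments of all orders in $\omega_\alpha$ and $|k_\alpha|$.

## Appendix D: Freezing of the dipole

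The suppression of transitions by strong coupling, and its relation to pulse sequences, are known forms of the quantum Zeno effect [19,20]. Here we need a version that is uniform in time and assumes only that the noise diverges. The idea is that a very small displacement of the vacuum is enough to apply a $\pi$ pulse to the atom.

Let $U(\tau)$ be the propagator from the initial time, and let $\Psi_\tau=U(\tau)\Psi$. Fix $a>0$, with $[\tau,\tau+a]\subset[0,T]$.

### 1. Reduction to a displacement operator

On this interval the propagator differs in norm by at most $\Omega a/2$ from its value at $\Omega=0$. The latter is $e^{-i\sigma_xB}$ up to a phase, where $B=\int_\tau^{\tau+a}\Phi\,d\tau'$. Since $\sigma_y$ anticommutes with $\sigma_x$,

$$
\big|\langle\sigma_y(\tau+a)\sigma_y(\tau)\rangle\big|\le\Omega a+\big|\langle\Psi_\tau|e^{2i\sigma_xB}|\Psi_\tau\rangle\big|. \tag{D1}
$$

### 2. Construction of the pulse

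Let $f_1(x)=\int f\,dy\,dz$. This function is non-negative and has Fourier transform $\bar f$. Let $[-\ell,\ell]$ be the smallest interval containing its support.

Choose a nonzero smooth $\zeta_0\ge0$ supported in $(\ell,\ell+a)$. The convolution $f_1*\zeta_0$ vanishes at negative times and has positive integral over $(0,a)$.

Real functions with compactly supported Fourier transform are dense in $L^1$. Given $\eta>0$, we can therefore approximate and rescale $\zeta_0$ to obtain a real $\zeta\in L^1$, with $\tilde\zeta$ supported in some $[-\Lambda,\Lambda]$, such that $\beta=f_1*\zeta$ satisfies

$$
\int_0^a\beta=\frac\pi2,\qquad\int_{-\infty}^0|\beta|<\eta. \tag{D2}
$$

These choices do not depend on $\gamma$, $T$ or $\tau$. For $0\le\nu_\alpha\le\Lambda$, set

$$
h_\alpha=\frac{g_\alpha^*\,\tilde\zeta(\nu_\alpha)\,e^{-i\nu_\alpha\tau}}{\bar f(\nu_\alpha)\Gamma(\nu_\alpha)},
$$

and set $h_\alpha=0$ otherwise. The zeros of $\bar f$ are isolated and play no role.

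Let $\mathcal W$ be the displacement operator with $\mathcal W^\dagger a_\alpha\mathcal W=a_\alpha+h_\alpha$. By (5), (6) and (9),

$$
\mathcal W^\dagger\Phi(\tau')\mathcal W=\Phi(\tau')+\beta(\tau'-\tau),\qquad
\|h\|^2=\int_0^\Lambda\frac{d\nu}{2\pi}\frac{|\tilde\zeta(\nu)|^2}{\Gamma(\nu)}. \tag{D3}
$$

By (19), $\|h\|\to0$ as $\gamma\to\infty$, independently of $\tau$.

### 3. Uniform estimate

The displacement shifts $B$ by $\pi/2$, and so reverses the sign of $e^{2i\sigma_xB}$. The last term of (D1) is therefore at most $\|\mathcal W\Psi_\tau-\Psi_\tau\|$.

The operator $\mathcal WU(\tau)\mathcal W^\dagger$ is the propagator with the extra bounded term $-\chi(\tau')\beta(\tau'-\tau)\sigma_x$. By (D2), it differs from $U(\tau)$ by at most $\eta$ in norm. Since the field starts in its ground state, $\|\mathcal W\Psi-\Psi\|\le\|h\|$. Hence

$$
\|\mathcal W\Psi_\tau-\Psi_\tau\|\le\eta+\|h\|.
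$$

Let $c_\gamma(a)\le1$ be the supremum of the left side of (D1) over $\tau$, $T$ and the atomic state. As $\eta$ is arbitrary, we have shown that $\limsup_{\gamma\to\infty}c_\gamma(a)\le\Omega a$.

The exact equation of motion $\dot\sigma_x=-\Omega\sigma_y$ gives

$$
\big\|[\sigma_x(\tau+\delta)-\sigma_x(\tau)]\Psi\big\|^2\le2\Omega^2\int_0^\delta da\,(\delta-a)\,c_\gamma(a).
$$

By Fatou's lemma, the upper limit of the right side is at most $(\Omega\delta)^3/3$. Dividing an interval of length $s$ into $n$ equal steps, we find that the upper limit in (20) is at most $n(\Omega s/n)^{3/2}$. Letting $n\to\infty$ proves (20).
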